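\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alg}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\EM}{\mathrm{EM}}

\title{Short Proofs for the Price of Privacy in Max-CSP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How much can an $\eps$-differentially private algorithm for Max-CSP improve on the approximation ratio $\mu$ of a random assignment? Dharangutte et al.\ showed that the advantage is $O(\eps)$, and proved five theorems that approach this limit on special classes of instances. We obtain all five, in stronger form, from two short self-contained arguments. The first gives a linear-time algorithm with advantage $\Omega(1/(\sqrt D+1/\eps))$ on triangle-free instances of degree at most $D$. The second takes a few lines. It shows that the plain Exponential Mechanism has ratio at least $\frac1\eps\ln\frac{1+e^\eps}{2}$, which is $\frac12+\Omega(\eps)$, on every instance of Max-Cut and Max-$k$XOR. With one more page we show that the same mechanism has ratio $\mu+\Omega(\eps)$ on every Max-CSP of bounded arity, which they left open.
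\end{abstract}

\section{Introduction}

In a Maximum Constraint Satisfaction Problem (Max-CSP), the input is a list of $m$ constraints, each on at most $k$ out of $n$ Boolean variables, and the goal is to satisfy as many as possible. Max-$k$XOR, whose constraints are parities, and its special case Max-Cut are the basic examples. An algorithm has \emph{ratio} $\rho$ if its expected number of satisfied constraints is at least $\rho$ times the optimum.

When the constraints are confidential, one asks for $\eps$-differential privacy ($\eps$-DP)~\cite{DMNS06}: inserting or deleting one constraint may change the probability of any output by a factor of at most $e^\eps$. A uniformly random assignment reveals nothing, and in expectation it satisfies some fraction $\mu$ of the constraints. Dharangutte, Liu, Manurangsi, Rafiey, Vajanopath and Zou~\cite{DLM26} studied the following question.
\begin{quote}
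\emph{How large an advantage over $\mu$ does a small privacy budget $\eps$ buy?}
\end{quote}

Their main result is that the advantage is $O(\eps)$ and that this limit is attained, or approached, on several classes of instances. The limit has a short proof. The work lies in the algorithms, which are Theorems~4--8 of~\cite{DLM26}. Theorem~4 there privatizes the algorithm of Barak et al.~\cite{BMO15} for triangle-free instances. Theorems~5--8 treat Max-$k$XOR and Max-Cut with no degree bound. They split the variables by noisy degree and combine the Exponential Mechanism~\cite{MT07} with a Chebyshev-node rounding, a private version of Shearer's algorithm~\cite{She92}, or a subsampled matching. We know of no other proofs of these theorems. Private synthetic graphs give a much better ratio for Max-Cut, but with an additive error of $\widetilde O(n)$~\cite{EKK26}, so they say nothing about sparse graphs.

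\subsection{Our Contributions}

We prove all five theorems by two independent arguments, which use no results from the papers above. Table~\ref{tab:summary} compares the statements.

\subsubsection{Triangle-Free Instances}

Write $d_j$ for the number of constraints that contain variable $j$.

\begin{theorem}[Section~\ref{sec:trianglefree}]\label{thm:tf}
Fix $k\ge2$. For every $\eps>0$ there is a \textbf{linear-time} algorithm that is $\eps$-DP on all instances and has the following guarantee. On a triangle-free instance with arities between $2$ and $k$, its expected number of satisfied constraints is at least
\[
 \mu m+\frac{1}{8\cdot4^{k}}\sum_{j=1}^n\frac{d_j}{\sqrt{d_j}+1/\eps}.
\]
In particular, if all degrees are at most $D$, its ratio is at least $\mu+4^{-k-1}/(\sqrt D+1/\eps)$.
\end{theorem}

For $\eps\le1$ and $d\ge1$ we have $\sqrt d+1/\eps\le2\sqrt d/\eps$. So Theorem~\ref{thm:tf} contains the ratio $\mu+\Omega_k(\eps/\sqrt D)$ of \cite[Theorem~4]{DLM26}, and also its degree-sum form $\mu m+\Omega_k(\eps\sum_j\sqrt{d_j})$ from \cite[Section~4.1]{DLM26}.

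\subsubsection{Max-Cut and Max-$k$XOR}

\begin{theorem}[Section~\ref{sec:xor}]\label{thm:xor}
For every $\eps>0$, the Exponential Mechanism is $\eps$-DP and has ratio at least $\frac1\eps\ln\frac{1+e^\eps}{2}$ on every instance made of XOR constraints. For $\eps\le1$ this is at least $\frac12+\frac\eps9$.
\end{theorem}

This implies Theorems~5--8 of~\cite{DLM26} and removes all of their side conditions. The constant does not depend on $k$. Like the algorithms it replaces, the mechanism takes exponential time.

\subsubsection{General Max-CSPs}

The first open question of~\cite{DLM26} asks for ratio $\mu+\Omega(\eps)$ on all instances. The same mechanism achieves it. This result is not needed for the two theorems above.

\begin{theorem}[Section~\ref{sec:general}]\label{thm:general}
For $0<\eps\le1$, the Exponential Mechanism has ratio at least $\mu+\eps/(32k^2\,16^k)$ on every Max-CSP instance of arity at most $k$.
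\end{theorem}

Section~\ref{sec:hardness} recalls the matching bound $\mu+O(\eps)$. We do not revisit the additive lower bound for weighted graphs in \cite[Section~6.2]{DLM26}, which concerns a different model.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|l|}
\hline
Problem & Assumptions in \cite{DLM26} & Advantage there & Advantage here\\
\hline
Max-CSP, efficient & triangle-free, degree $\le D$ & $\Omega_k(\eps/\sqrt D)$ & $\Omega_k\bigl(1/(\sqrt D+1/\eps)\bigr)$\\
\hline
Max-$k$XOR, odd $k$ & distinct scopes, $m=\Omega_k(\eps^{-2})$ & $\Omega_k(\eps)$ & $\eps/9$, all instances\\
Max-$k$XOR & triangle-free & $\Omega_k(\eps^3)$ & $\eps/9$, all instances\\
Max-Cut & triangle-free & $\Omega(\eps)$ & $\eps/9$, all instances\\
Max-Cut & $m=\Omega(\eps^{-2}\log\frac1\eps)$ & $\Omega(\eps/\log\frac1\eps)$ & $\eps/9$, all instances\\
\hline
Max-CSP & & open & $\Omega_k(\eps)$, all instances\\
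\hline
\end{tabular}
\caption{Approximation ratio minus $\mu$, for small $\eps$. The first five rows are Theorems 4--8 of \cite{DLM26}.}
\label{tab:summary}
\end{table}

\section{Technical Overview}

\subsection{Replacing the Median by a Second Sample}

We keep the outline of Barak et al.~\cite{BMO15}. Half of the variables are set at random, and each remaining variable responds to the constraints in which it is the only unset variable. The responses must be unbiased, or the other constraints may suffer. In \cite{BMO15,DLM26} this is arranged by comparing each variable's incentive with its median. The private algorithm of~\cite{DLM26} computes the exact law of the incentive by dynamic programming and calibrates a tie-breaking coin to it.

We instead subtract an independent copy of the incentive, the standard symmetrization device of probability theory. The difference is symmetric, so any odd response to it is unbiased. A logistic response is odd and is already private. Its gain is then a fourth-moment calculation in the manner of Berger~\cite{Ber97}.

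\subsection{Counting All Good Assignments}

The usual analysis of the Exponential Mechanism bounds its normalizing constant from below by the weight of one optimal assignment. This costs an additive $O(n/\eps)$, which is why \cite{DLM26} needs separate algorithms for variables of low degree. We bound the normalizing constant differently. The constraints satisfied by an optimal assignment form a consistent linear system, and any $t$ of its equations hold together with probability at least $2^{-t}$. Thus the constant is at least what it would be for $\OPT$ independent equations.

For the ferromagnetic Ising model this inequality is classical. It follows from Griffiths' first inequality~\cite{Gri67,KS68}, and the expansion we use is that of Fortuin and Kasteleyn~\cite{FK72}. Our contribution is the observation that it settles the private approximation problem.

\subsection{Beyond Parity Constraints}

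For general predicates we bound the normalizing constant by the Gibbs variational principle, with two test distributions. One copies the optimum on the variables of high degree. The other takes a gradient step on the variables of low degree. The split by degree comes from~\cite{DLM26}, but here it occurs only in the analysis and costs no privacy. Random restrictions are used as in \cite{DFKO07,BMO15}, and the integrality of Fourier coefficients as in H{\aa}stad~\cite{Has00}. Single gradient steps from a random point were studied by Hastings~\cite{Hastings19}.

\section{Preliminaries}

\subsection{Constraint Satisfaction Problems}

We use the model of~\cite{DLM26}. An instance is a multiset of $m$ constraints. Constraint $\ell$ is a function $P_\ell:\{\pm1\}^n\to\{0,1\}$ that depends on exactly the coordinates in its \emph{scope} $S_\ell$. Its \emph{arity} $|S_\ell|$ is between $1$ and $k$. Put
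\[
 \val(x)=\sum_\ell P_\ell(x),\qquad \OPT=\max_x\val(x),\qquad \mu m=\E_x\val(x),
\]
where $\E_x$ and $\Pr_x$ refer to uniform $x\in\{\pm1\}^n$. An \emph{XOR constraint} requires $\prod_{i\in S_\ell}x_i=b_\ell$ for a sign $b_\ell$. It is a linear equation over $\mathbb F_2$. Max-Cut is the case $|S_\ell|=2$, $b_\ell=-1$.

The derivative $\partial_jP(x)=\frac12\bigl(P(x^{j\to1})-P(x^{j\to-1})\bigr)$ of a constraint takes values in $\{0,\pm\frac12\}$ and does not depend on $x_j$.

\begin{definition}\label{def:tf}
An instance is \emph{triangle-free} if (i) any two constraints share at most one variable, and (ii) there are no distinct constraints $a,b,c$ and distinct variables $u,v,w$ with $u\in S_a\cap S_b$, $v\in S_b\cap S_c$ and $w\in S_c\cap S_a$.
\end{definition}

\subsection{Differential Privacy}

The number $n$ is public. Instances $\Phi,\Phi'$ are \emph{neighbors} if one is the other plus a single constraint. An algorithm $M$ is $(\eps,\delta)$-DP if
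$\Pr[M(\Phi)\in O]\le e^\eps\Pr[M(\Phi')\in O]+\delta$
for all neighbors and all sets $O$ of outputs. It is $\eps$-DP if this holds with $\delta=0$. Our privacy claims cover all instances, including the empty one, and our utility claims assume $m\ge1$. Tossing a coin of a given bias counts as one operation.

\section{Private Max-CSP on Triangle-Free Instances}\label{sec:trianglefree}

\begin{alg}[Symmetrized greedy step]\label{alg:tf}\leavevmode
\begin{enumerate}
\item \textbf{(Sample.)} Draw $G\subseteq[n]$ and $x,x'\in\{\pm1\}^n$ uniformly and independently. Call constraint $\ell$ \emph{active at $j$} if $S_\ell\cap G=\{j\}$.
\item \textbf{(Compare.)} For $j\in G$, let $T_j=\sum_{\ell\text{ active at }j}\partial_jP_\ell$ and $L_j=T_j(x)-T_j(x')$.
\item \textbf{(Output.)} Output $y$, where $y_j=x_j$ for $j\notin G$ and, independently for $j\in G$,
\[
 \Pr[y_j=s]=\frac1{1+e^{-\eps sL_j}}\qquad(s=\pm1).
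\]
\end{enumerate}
\end{alg}

For fixed $k$ this takes $O(n+m)$ operations. Given $G,x,x'$, the mean of $y_j$ for $j\in G$ is $\tanh(\eps L_j/2)$.

\begin{proof}[Proof of Theorem~\ref{thm:tf}]
\emph{Privacy.} Fix $G,x,x'$. Adding a constraint changes at most one $L_j$, by at most $1$. Since $t\mapsto\ln(1+e^{-t})$ is $1$-Lipschitz, the probability of each output changes by a factor of at most $e^\eps$. Averaging over $G,x,x'$ preserves this.

\smallskip\noindent
\emph{Inactive constraints lose nothing.} Fix $G$ and a constraint $\ell$ with $|S_\ell\cap G|\ne1$. For $j\in S_\ell\cap G$, let $A_j$ be the union of the sets $S_a\setminus\{j\}$ over constraints $a$ active at $j$. Then $L_j$ is a function of $(x_i,x_i')_{i\in A_j}$. The sets $A_j$ avoid $S_\ell$ by Definition~\ref{def:tf}(i). They are pairwise disjoint by (ii), since $w\in A_j\cap A_{j'}$ would give a triangle on $j,w,j'$. Hence the bits $(y_i)_{i\in S_\ell}$ are independent. Each is uniform, because exchanging $x$ and $x'$ negates $L_j$. So $\E P_\ell(y)=\E_xP_\ell(x)$.

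\smallskip\noindent
\emph{Active constraints gain.} If $\ell$ is active at $j$, then $P_\ell(y)=R_\ell(x)+y_j\,\partial_jP_\ell(x)$, where $R_\ell$ is the average of $P_\ell$ over coordinate $j$. The function $R_\ell$ has the same mean as $P_\ell$. Summing over all constraints,
\begin{equation}\label{eq:gain}
 \E\val(y)-\mu m=\E\sum_{j\in G}T_j(x)\tanh\frac{\eps L_j}2
 =\frac12\,\E\sum_{j\in G}L_j\tanh\frac{\eps L_j}2 .
\end{equation}
The last step averages the middle expression with its image under the exchange of $x$ and $x'$.

\smallskip\noindent
\emph{The size of the gain.} Fix $j$ with $d=d_j\ge1$, and condition only on $j\in G$. Then $L=L_j$ is the sum of the $d$ terms
\[
 \xi_\ell=\mathbf 1[\ell\text{ is active at }j]\cdot\bigl(\partial_jP_\ell(x)-\partial_jP_\ell(x')\bigr),\qquad S_\ell\ni j.
\]
They are symmetric, lie in $[-1,1]$, and are independent by (i). As noted in~\cite{BMO15}, $\partial_jP_\ell$ is not constant: otherwise $P_\ell$ would depend either on $x_j$ alone or not on $x_j$ at all. So for every $x$, a random $x'$ gives a different value of $\partial_jP_\ell$ with probability at least $2^{1-k}$, and the difference is then at least $\frac12$ in size. Independently, $\ell$ is active with probability at least $2^{1-k}$. Thus $\E\xi_\ell^2\ge4^{-k}$, and
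\[
 \sigma^2:=\E L^2\ge4^{-k}d,\qquad
 \E L^4\le3\,\E\Bigl(\sum_\ell\xi_\ell^2\Bigr)^2\le3d\sigma^2,\qquad
 \E|L|^3\le\sqrt{\E L^2\,\E L^4}\le\sqrt{3d}\,\sigma^2 .
\]
For $t\ge0$, the bound $e^{2t}\ge1+2t$ gives $\tanh t\ge t/(1+t)$. By this and Cauchy--Schwarz,
\[
 \E\Bigl[L\tanh\frac{\eps L}2\Bigr]\ge\E\frac{L^2}{|L|+2/\eps}
 \ge\frac{\sigma^4}{\E\bigl[L^2(|L|+2/\eps)\bigr]}
 \ge\frac{\sigma^2}{\sqrt{3d}+2/\eps}
 \ge\frac{4^{-k}d}{2(\sqrt d+1/\eps)} .
\]
Insert this in \eqref{eq:gain}, with $\Pr[j\in G]=\frac12$, to get the first claim. The ratio follows from $\sum_jd_j\ge2m$ and $m\ge\OPT$.
\end{proof}

\section{Private Max-Cut and Max-$k$XOR on All Instances}\label{sec:xor}

\begin{alg}[Exponential Mechanism~\cite{MT07}]\label{alg:em}
Output $y\in\{\pm1\}^n$ with probability proportional to $e^{\eps\val(y)}$.
\end{alg}

Write $\EM$ for the expected value of its output, and $Z=\E_xe^{\eps\val(x)}$. The following two facts are standard and hold for arbitrary constraints.

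\begin{lemma}\label{lem:em}
Algorithm~\ref{alg:em} is $\eps$-DP, and $\EM\ge\frac1\eps\ln Z$.
\end{lemma}
\begin{proof}
Adding a constraint multiplies each weight, and hence their sum, by a factor in $[1,e^\eps]$. So each probability is multiplied by a factor in $[e^{-\eps},e^\eps]$. For the output $y$, Jensen's inequality gives $e^{-\eps\,\EM}\le\E e^{-\eps\val(y)}=1/Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xor}]
Let $C$ be the set of constraints satisfied by an optimal assignment, and let $\lambda=e^\eps-1$. Every $T\subseteq C$ is a consistent system of $|T|$ linear equations over $\mathbb F_2$, so a uniform $x$ satisfies it with probability at least $2^{-|T|}$. Therefore
\[
 Z\ge\E_x\prod_{\ell\in C}\bigl(1+\lambda P_\ell(x)\bigr)
 =\sum_{T\subseteq C}\lambda^{|T|}\Pr_x[x\text{ satisfies }T]
 \ge\Bigl(1+\frac\lambda2\Bigr)^{|C|}=\Bigl(\frac{1+e^\eps}2\Bigr)^{\OPT}.
\]
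Lemma~\ref{lem:em} gives privacy and the ratio. For $\eps\le1$,
\[
 \frac1\eps\ln\frac{1+e^\eps}2=\frac12+\frac1\eps\ln\cosh\frac\eps2
 \ge\frac12+\frac1\eps\ln\Bigl(1+\frac{\eps^2}8\Bigr)\ge\frac12+\frac\eps9.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:low}
For arbitrary constraints, $T$ involves at most $k|T|$ variables and so holds with probability at least $2^{-k|T|}$. The same calculation gives ratio $\frac1\eps\ln(1+2^{-k}\lambda)\ge1-\frac{k\ln2}\eps$. This is the low-privacy guarantee of \cite[Corollary~1]{DLM26}.
\end{remark}

\section{Extension to General Max-CSPs}\label{sec:general}

Let $f(z)=\sum_S\widehat f(S)\prod_{i\in S}z_i$ be the multilinear extension of $\val$ to $[-1,1]^n$. Thus $f(z)$ is the expected value of an assignment with independent bits of means $z_i$. The polynomial $f$ has degree at most $k$, and its coefficients are integer multiples of $2^{-k}$, because this is true of each $P_\ell$.

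For $G\subseteq[n]$, a \emph{random $G$-point} is a vector $z$ that is zero on $G$ and has independent uniform signs elsewhere. It satisfies $\E f(z)=\mu m$. We need the following case of the Gibbs variational principle.

\begin{lemma}\label{lem:gibbs}
Let $z$ be a random $G$-point, and let $h=h(z)\in[-1,1]^n$ vanish outside $G$. Then
\[
 \EM\ge\E\bigl[f(z+h)-\|h\|_2^2/\eps\bigr].
\]
In particular, $\EM\ge\mu m$.
\end{lemma}
\begin{proof}
Given $z$, draw $y\in\{\pm1\}^n$ with independent bits of means $z_i+h_i$. Then $y$ determines $z$, and $y$ has density $q(y)=\prod_{j\in G}(1+y_jh_j)$ with respect to the uniform distribution. By Jensen's inequality,
\[
 \ln Z\ge\ln\E\bigl[e^{\eps f(y)}/q(y)\bigr]\ge\E\bigl[\eps f(y)-\ln q(y)\bigr].
\]
Given $z$, the mean of $f(y)$ is $f(z+h)$. Also $\ln q(y)\le\sum_jy_jh_j$, whose mean is $\|h\|_2^2$. Apply Lemma~\ref{lem:em}. For the last claim take $h=0$.
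\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Set
\[
 D=\frac{k2^{k+2}}\eps,\qquad B=kD+\frac4\eps,\qquad H=\{j:d_j>D\},\qquad W=\sum_{S\not\subseteq H}|\widehat f(S)|.
\]
Since $\sum_jd_j\le km$, we have $|H|/\eps\le2^{-k-2}m$.

\smallskip\noindent
\emph{High degrees.} Apply Lemma~\ref{lem:gibbs} with $G=[n]$, and with $h$ equal to an optimal assignment on $H$ and zero elsewhere. Only the monomials $S\not\subseteq H$ are lost, so
\begin{equation}\label{eq:high}
 \EM\ge\OPT-W-2^{-k-2}m.
\end{equation}

\noindent
\emph{Low degrees.} Fix $G\subseteq[n]\setminus H$ and let $z$ be a random $G$-point. On $[-1,1]^n$, the multilinear extension of $P_\ell$ has all first and second partial derivatives in $[-\frac12,\frac12]$. So for $h\in[-1,1]^n$ supported on $G$, the error in the linear Taylor approximation of $P_\ell(z+h)$ is at most $\frac14(\sum_{j\in S_\ell}|h_j|)^2\le\frac k4\sum_{j\in S_\ell}h_j^2$. Each $j\in G$ lies in at most $D$ scopes, so
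\[
 f(z+h)-\frac{\|h\|_2^2}\eps\ge f(z)+\sum_{j\in G}\Bigl(h_j\,\partial_jf(z)-\frac B4h_j^2\Bigr).
\]
Choose $h_j=2\,\partial_jf(z)/B$ for $j\in G$. This is allowed because $|\partial_jf(z)|\le D/2$. Lemma~\ref{lem:gibbs} and Parseval's identity give
\[
 \EM-\mu m\ge\frac1B\sum_{j\in G}\E\bigl(\partial_jf(z)\bigr)^2=\frac1B\sum_{S:\,|S\cap G|=1}\widehat f(S)^2 .
\]
Now average over a uniformly random $G\subseteq[n]\setminus H$. A set $S\not\subseteq H$ of size at most $k$ has $|S\cap G|=1$ with probability at least $2^{-k}$. By integrality, $\widehat f(S)^2\ge2^{-k}|\widehat f(S)|$. Hence
\begin{equation}\label{eq:low}
 W\le4^kB\,(\EM-\mu m).
\end{equation}

\noindent
\emph{Combining the bounds.} For $\eps\le1$ we have $1+4^kB\le k^22^{3k+3}/\eps$. So \eqref{eq:high} and \eqref{eq:low} yield
\[
 \OPT-\mu m-2^{-k-2}m\le\frac{k^22^{3k+3}}\eps\,(\EM-\mu m).
\]
No constraint is constant, so $2^{-k}\le\mu\le1-2^{-k}$. If $\OPT\ge(1-2^{-k-1})m$, the left side is at least $2^{-k-2}m$, and therefore
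\[
 \EM\ge\Bigl(\mu+\frac{\eps}{k^22^{4k+5}}\Bigr)m\ge\Bigl(\mu+\frac{\eps}{32k^2\,16^k}\Bigr)\OPT .
\]
Otherwise $m\ge(1+2^{-k-1})\OPT$, and $\EM\ge\mu m\ge(\mu+2^{-2k-1})\OPT$, which is a stronger bound.
\end{proof}

\section{Hardness Results}\label{sec:hardness}

For completeness we include the argument of \cite[Section~6.1]{DLM26}, which shows that linear dependence on $\eps$ is optimal.

\begin{proposition}[\cite{DLM26}]
Suppose a distribution on constraints is such that every fixed assignment satisfies a random constraint with probability at most $p$. Then every $(\eps,\delta)$-DP algorithm $M$ has ratio at most $1-e^{-\eps}(1-p)+\delta\le p+\eps+\delta$ on some instance consisting of one constraint from its support.
\end{proposition}
\begin{proof}
By averaging, $M(\varnothing)$ violates some constraint $P$ in the support with probability at least $1-p$. By privacy, $M(\{P\})$ violates $P$ with probability at least $e^{-\eps}(1-p-\delta)$. The optimum of $\{P\}$ is $1$.
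\end{proof}

A fixed predicate with uniformly random negations of its inputs gives $p=\mu$. A uniformly random edge on $n$ vertices gives $p=\frac12+\frac1{2(n-1)}$ for Max-Cut.

\section{Conclusion and Open Questions}

For $\eps\le1$, the best ratio of an $\eps$-DP algorithm for Max-CSP of arity $k$ is $\mu+\Theta_k(\eps)$, and the Exponential Mechanism attains this order. Algorithm~\ref{alg:tf} attains it in linear time on triangle-free instances of degree $O(1/\eps^2)$. Three questions remain, the last two from~\cite{DLM26}.
\begin{itemize}
\item \textbf{The leading constant.} For Max-$k$XOR, the best advantage as $\eps\to0$ lies between $(1-o(1))\eps/8$ and $\eps/2$. What is the right constant?
\item \textbf{Running time.} Can ratio $\frac12+\Omega(\eps)$ for Max-Cut on all graphs be reached in polynomial time?
\item \textbf{Large $\eps$.} The best ratio lies between $1-O_k(1/\eps)$ and $1-\Omega_k(e^{-\eps})$. Our arguments do not narrow this gap.
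\end{itemize}

\end{document}
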